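\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

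\title[A Bahri--Coron theorem for competitive systems]{Infinitely many positive solutions to a competitive critical system in every four-dimensional domain with nontrivial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical system
\[
-\Delta u_i=\mu_iu_i^3+u_i\sum_{j\ne i}\beta_{ij}u_j^2,\quad u_i>0\ \text{ in }\Omega,\qquad u_i=0\ \text{ on }\partial\Omega,\qquad i=1,\dots,m,
\]
in a smooth bounded domain $\Omega\subset\R^4$, with $\mu_i>0$ and $\beta_{ij}=\beta_{ji}<0$. We show that it has infinitely many non-synchronized solutions whenever $\Omega$ has nontrivial $\Z_2$-homology. This proves in dimension four a conjecture of Pistoia, Soave and Tavares, for any number of components and any strength of the competition, with no symmetry or genericity assumption. The components are added one at a time, each new one being a sum of many exponentially concentrated bubbles. To start the induction in an arbitrary domain, we control the non-compact part of the solution set of the single equation through a quasi-analytic continuation in the logarithm of the concentration parameter.
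\end{abstract}

\maketitle

\section{Introduction}

We are interested in the critical system
\begin{equation}\label{s}
\begin{cases}
-\Delta u_i=\mu_iu_i^3+u_i\sum\limits_{j\ne i}\beta_{ij}u_j^2&\text{in }\Omega,\\
u_i=0\text{ on }\partial\Omega,\qquad u_i>0&\text{in }\Omega,
\end{cases}\qquad i=1,\dots,m,
\end{equation}
where $\Omega\subset\R^4$ is a smooth bounded domain, $m\ge2$, $\mu_i>0$ and $\beta_{ij}=\beta_{ji}<0$. In the language of Bose--Einstein condensation, each species attracts itself and repels the others.

Some solutions are inherited from the single equation
\begin{equation}\label{e}
-\Delta w=w^3,\quad w>0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .
\end{equation}
By the Pohozaev identity, neither problem is solvable in a starshaped domain. On the other hand, \eqref{e} is solvable if $\Omega$ has a small hole \cite{Co} and, by the theorem of Bahri and Coron \cite{BC}, whenever
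\begin{equation}\label{H}
H_\nu(\Omega;\Z_2)\ne0\quad\text{for some }\nu\ge1 .
\end{equation}
If the competition is weak, a solution $w$ of \eqref{e} gives a \emph{synchronized} solution $(s_1w,\dots,s_mw)$ of \eqref{s}. For $m=2$ this requires $\beta_{12}>-\sqrt{\mu_1\mu_2}$.

Non-synchronized solutions have been found in special domains. Pistoia and Soave \cite{PS} treated domains with several shrinking holes; see \cite{GGZ} for higher dimensions. Clapp and Faya \cite{CF} obtained multiplicity results under symmetry assumptions. Pistoia, Soave and Tavares \cite{PST} constructed towers of bubbles in symmetric domains with one shrinking hole, and conjectured that the following question has a positive answer: \emph{does \eqref{H} alone give a non-synchronized positive solution, and even infinitely many, for every negative coupling?} We prove that this is the case in dimension four.

\begin{theorem}\label{main}
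Let $\Omega\subset\R^4$ be a smooth bounded domain satisfying \eqref{H}, and let $m\ge2$, $\mu_i>0$, $\beta_{ij}=\beta_{ji}<0$. Then \eqref{s} has infinitely many solutions in which no two components are proportional.

More precisely, for every large $k\in\{2^l:l\in\N\}$ there is such a solution with
\[
\Big\|u_m-\mu_m^{-1/2}\sum_{i=1}^kU_{\delta_i,x_i}\Big\|_{\mathcal D^{1,2}(\R^4)}\to0,\qquad \delta_i\le e^{-ck^4},
\]
while $(u_1,\dots,u_{m-1})$ approaches, as $k\to\infty$, a compact set of positive solutions of the system formed by the first $m-1$ components.
\end{theorem}

The bubbles $U_{\delta,x}$ are defined in \eqref{bubble}. In the course of the proof we obtain a result on the single equation that needs no topological assumption.

\begin{theorem}\label{finite}
In any smooth bounded domain of $\R^4$, the solutions of \eqref{e} have only finitely many energy levels below any given value.
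\end{theorem}

Let us explain the mechanism for $m=2$. Put $k$ bubbles of the second component, of scale $\delta$, on top of a solution $w$ of \eqref{e}. The competition costs $w^2\delta^2|\log\delta|$ per bubble. This is the four-dimensional logarithm that drives the construction in \cite{PST}. The mutual attraction of the bubbles gains at least $k\delta^2$ per bubble. The two effects balance at an exponentially small $\delta$, so that $1/k$ is a small parameter although the domain and the couplings are fixed. The topology of $\Omega$ then gives a min-max in the positions of the bubbles.

The main obstacle is that the Bahri--Coron theorem says nothing about the structure of the solution set of \eqref{e}. This set may be degenerate, and it is not known to be compact. The only solutions stable under perturbation could form a continuum that blows up, and an exponentially small perturbation could push them to infinity. No finite-order expansion can exclude this. We deal with it in three steps.
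\begin{itemize}
\item Near blow-up, the reduced energy of \eqref{e} belongs to a quasi-analytic class. As a consequence, from each concentrated solution one can move in a direction that rescales it, almost uniformly, near $\partial\Omega$ (Appendix \ref{appA}).
\item The Bahri--Coron argument gives a set of solutions that is homologically nontrivial \emph{relative} to the concentrated ones (Appendix \ref{appB}).
\item We choose a min-max class for the bubbles whose level is so low that most of their weight lies near $\partial\Omega$. The force they exert on $w$ then has a definite sign along the above direction, and this confines the min-max to a compact set (Sections \ref{sec:energy} and \ref{sec:proof}).
\end{itemize}

Several ideas come from elsewhere. The use of the number of bubbles as a parameter goes back to Wei and Yan \cite{WY}; see \cite{dPMPP} for a ring of bubbles on a fixed profile and \cite{VW} for the exponential scale in dimension four. Symmetric solutions of competitive systems in $\R^4$, made of one bubble and a ring of bubbles, were found for small couplings by Chen, Medina and Pistoia \cite{CMP}. The quasi-analytic class is modelled on the one introduced by Ilyashenko \cite{Il} for Dulac maps, and the elimination argument on Zariski equisingularity (see \cite{PP}). The topological lemma for $k=2^l$ points is the one behind Gromov's waist theorem \cite{Gr}; see also \cite{BZ}.

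\begin{remark}
The conjecture in \cite{PST} is stated for the critical system in $\R^N$, and we settle only $N=4$. For $N=3$ the competition is of higher order than the attraction, and our mechanism is not available. For $N\ge5$ the coupling is sublinear and strong competition produces dead cores \cite{TVY}, so one should look for nonnegative solutions.
\end{remark}

\subsection*{Notations}
We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $n=\nabla d$ near $\partial\Omega$, and $\|\cdot\|$ for the norms of $H^1_0$ and of its dual. Let $\Gamma(x)=(4\pi^2|x|^2)^{-1}$ and
\begin{equation}\label{bubble}
U_{\delta,x}=\frac{2\sqrt2\,\delta}{\delta^2+|\cdot-x|^2},\qquad U=U_{1,0},\qquad A=\int_{\R^4}U^3,\qquad S=\frac14\int_{\R^4}U^4 .
\end{equation}
We put $U_i=U_{\delta_i,x_i}$ and denote by $P$ the projection onto $H^1_0(\Omega)$. The kernel of $-\Delta-3U^2$ in $\mathcal D^{1,2}(\R^4)$ is spanned by the derivatives $Z_0,\dots,Z_4$ of $U_{\delta,x}$ with respect to the parameters \cite{BE}. Fix a radial $\varrho\in C_c^\infty(B_1)$ with $\varrho\ge0$, $\varrho\not\equiv0$, and set
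\[
\zeta_a=\varrho Z_a,\qquad \zeta_{ia}=\delta_i^{-3}\zeta_a\big((\cdot-x_i)/\delta_i\big).
\]
The matrix $(\int\zeta_aZ_b)$ is invertible.

Homology has $\Z_2$ coefficients. For a compact isolated critical set $K$ of a functional $\Phi$, contained in one level, $C_*(\Phi,K)$ denotes the critical groups, that is, the homology of a Gromoll--Meyer pair. We use the following standard facts \cite{Ch,CG}. Under the Palais--Smale condition, these groups compute the relative homology of sublevels across a critical level. They are stable under $C^1$-small perturbations. A nondegenerate Ljapunov--Schmidt reduction changes them only by a shift of degree.

We also use the \L ojasiewicz inequality \cite{Lo}: if $f$ is real analytic, then $|f-f(y_0)|^{1-\vartheta}\le C|\nabla f|$ near $y_0$, for some $\vartheta>0$. In particular, $f$ has finitely many critical values on a compact set. On a manifold with corners, a \emph{critical point} is a point where no inward or tangent direction has negative derivative.

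\section{The ansatz and reduction scheme}\label{sec:ansatz}

\subsection{The single equation}
Let $I_0(u)=\int_\Omega\frac12|\nabla u|^2-\frac14(u^+)^4$, let $\cK$ be the set of solutions of \eqref{e}, and let $\cK_E=\cK\cap\{I_0=E\}$. The following is the classical blow-up analysis; see \cite{Sc,Li,BLR}, and \cite{dFLN,Han} for the boundary.

\begin{proposition}\label{blow}
There is $d_0>0$ with the following property. Let $p_n\le3$, $p_n\to3$, and let $u_n$ be positive solutions of $-\Delta u=u^{p_n}$, bounded in $H^1_0(\Omega)$, with $\|u_n\|_\infty\to\infty$. Then, along a subsequence, $u_n=\sum_{i=1}^jPU_{\delta_{i,n},x_{i,n}}+o(1)$ in $H^1_0$. The $\delta_{i,n}$ tend to $0$ with bounded ratios, the $x_{i,n}$ converge to distinct points of $\{d\ge d_0\}$, and the energies tend to $jS$.
\end{proposition}

Let $\Sigma=\{x\in\Omega:d(x)<d_0/2\}$. Fix $e\in C_c^\infty(\Sigma)$ with $e\ge0$, $e\not\equiv0$, and put $\tau(u)=\int eu$. A subset of $\cK$ with bounded energy is then precompact if and only if $\tau$ is bounded away from zero on it. The next result contains Theorem \ref{finite} and is proved in Appendix \ref{appA}.

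\begin{proposition}\label{tame}
Let $E_0>0$.
\begin{enumerate}
\item[(i)] $\cK_E$ is nonempty for only finitely many $E\le E_0$.
\item[(ii)] There is $\tau_*=\tau_*(E_0)>0$ with the following property. Let $w\in\cK$ with $I_0(w)\le E_0$ and $\tau(w)\le\tau_*$, and let $0<u_n\to w$ in $H^1_0$. Then there is $\phi\in\ker I_0''(w)$ such that $\phi\ge w/2$ in $\Sigma$ and, along a subsequence,
\[
I_0'(u_n)\phi=o(\|I_0'(u_n)\|).
\]
\end{enumerate}
\end{proposition}

Given $\tau_0>0$, let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\tau_0]$, $\chi'>0$ on $(\tau_0,2\tau_0)$ and $\chi=1$ on $[2\tau_0,\infty)$. In Appendix \ref{appB} we prove the following refinement of the Bahri--Coron theorem.

\begin{proposition}\label{ess}
Under \eqref{H}, one of the following holds.
\begin{enumerate}
\item[(a)] There is $E\notin S\N$ such that $C_*(I_0,\cK_E)\ne0$.
\item[(b)] There are $E\in S\N$ and $0<\tau_0\le\tau_*(E)/2$ such that, for arbitrarily small $\kappa>0$, the set $K=\cK_E\cap\{\tau\ge2\tau_0\}$ is an isolated critical set of $I_0+\kappa\chi\circ\tau$ with nonzero critical groups.
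\end{enumerate}
\end{proposition}

We use \eqref{H} in the following form.

\begin{lemma}\label{top}
There are $\nu\in\{1,2,3\}$, a closed $\nu$-manifold $M$, and smooth maps $\iota:M\to\partial\Omega$ and $\pi:\overline\Omega\to S^\nu$ such that $\pi\circ\iota$ has odd degree.
\end{lemma}
\begin{proof}
Let $\nu$ be the largest degree with $H^\nu(\Omega)\ne0$. Then $H^{\nu+1}(\Omega;\Z)$ has no $2$-torsion, so a nonzero class in $H^\nu(\Omega)$ lifts to an integral class. Now $\overline\Omega$ has the homotopy type of a $3$-complex, and $K(\Z,\nu)$ is obtained from $S^\nu$ by attaching cells of dimension at least $4$. Hence this class is pulled back from $S^\nu$ by some $\pi$. The Mayer--Vietoris sequence in $S^4$ shows that $H_\nu(\partial\Omega)\to H_\nu(\overline\Omega)$ is onto. Finally, every $\Z_2$-class is represented by a map from a closed manifold \cite{Th}.
\end{proof}

We write $\iota_t=\iota+t\,n\circ\iota$ for small $t>0$.

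\subsection{The inductive step}
Multiplying all the unknowns by one constant, we may assume $\mu_m=1$. Write $u=(u_1,\dots,u_{m-1})$, $v=u_m$ and $b_l=-\beta_{lm}>0$. The energy of \eqref{s} is the polynomial functional
\[
J(u,v)=I(u)+\int_\Omega\Big(\frac12|\nabla v|^2-\frac14v^4+\frac12V_uv^2\Big),\qquad V_u=\sum_lb_lu_l^2,
\]
where $I$ is the energy of the system for $u$. For $m=2$, $I$ is a rescaling of $I_0$ on positive functions, and we transfer the above statements to $I$ without changing notation.

A \emph{background of type (a)} is a compact isolated critical set $K$ of $I$, made of positive solutions, contained in a level $E$, and such that $C_*(I,K)\ne0$. In this case we put $\chi\equiv1$ and $K_0=K$. A \emph{background of type (b)} occurs only for $m=2$ and is a set $K$ as in Proposition \ref{ess}(b). In this case we put $K_0=\cK_E\cap\{\tau\ge\tau_0/2\}$.

\begin{theorem}\label{step}
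Assume \eqref{H}, and let a background be given. For every large $k=2^l$, the functional $J$ has a compact isolated critical set with nonzero critical groups, contained in one level and made of positive solutions $(u,v)$. These satisfy $\operatorname{dist}(u,K_0)\to0$ and $\|v-\sum_{i=1}^kU_i\|_{\mathcal D^{1,2}}\to0$, with $\delta_i\le e^{-ck^4}$. Moreover $\|v\|_2\to0$ and $\|v\|_4\to\infty$.
\end{theorem}

\subsection{The ansatz}
Choose $e_1,\dots,e_{n_0}\in C_c^\infty(\Omega;\R^{m-1})$, with $e_1=e$ for type (b), and let $\Xi(u)=(\int u\cdot e_a)_a$. Since $K_0$ is compact, we can arrange that $I''(w)\ge\frac12$ on $\ker\Xi$ for all $w\in K_0$, and that $\Xi$ is injective on $K_0$. The implicit function theorem gives an analytic family $w_\xi$, for $\xi$ near $\Xi(K_0)$, such that
\[
\Xi(w_\xi)=\xi,\qquad I'(w_\xi)=\sum_a\partial_a\cI(\xi)\,e_a,\qquad\text{where }\cI(\xi):=I(w_\xi).
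\]
The $w_\xi$ are smooth up to the boundary, and their components are comparable to $d$ by Hopf's lemma. The critical groups in the definition of a background are those of $\cI$ or of $\cI+\kappa\chi$, where $\chi=\chi(\xi_1)$. Indeed, the functionals are strictly convex along $\ker\Xi$ near $w_\xi$.

We fix a small compact neighbourhood $N$ of $\Xi(K_0)$ with analytic boundary, such that $E$ is the only value of $\cI$ at zeros of $\nabla\cI$ in $N$. By Sard's theorem we may also assume that
\begin{equation}\label{N}
\cI|_{\partial N}\text{ has no critical point in }\{\cI=E\}\cap\operatorname{supp}\chi .
\end{equation}
To see this, take for $N$ a generic sublevel of a polynomial approximating the distance to $\Xi(K_0)$, near that set.

Let $w=w_\xi$ and $V=V_w$, so that $V\asymp d^2$, and let $G_V$ be the Dirichlet Green function of $-\Delta+V$. We call $p=(\xi,x,\delta)$ \emph{admissible} if $\xi$ is in, or close to, $N$ and, for some $\sigma$,
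\[
d(x_i),\ |x_i-x_j|\ge k^{-30},\qquad k^{-30}\le\delta_i/\sigma\le k^{30},\qquad \tfrac12k^3\le\log(1/\sigma)\le2k^{11}.
\]
We write $O_*(\sigma^a)$ for $O(k^C\sigma^a)$, with $C$ independent of $k$. This absorbs powers of $\log\sigma$.

Let $B_i$ be the ball of centre $x_i$ and radius $k^{-31}$, and let $\eta_i$ be a cut-off supported in $B_i$ and equal to $1$ on the concentric ball of half the radius. Let $W_i\in H^1_0(\Omega)$ and $\Upsilon_l\in\mathcal D^{1,2}(\R^4)$ solve
\[
-\Delta W_i+VW_i=U_i^3,\qquad-\Delta\Upsilon_l+b_lU^2(1+\Upsilon_l)=0 .
\]
Then $-1\le\Upsilon_l\le0$ and $|\Upsilon_l|+|y||\nabla\Upsilon_l|\le C(1+|y|)^{-2}\log(2+|y|)$. Our ansatz is
\[
\bar v=\sum_iW_i,\qquad\bar u=w+\psi,\qquad\psi_l=\sum_i\eta_i\,w_l(x_i)\,\Upsilon_l\Big(\frac{\cdot-x_i}{\delta_i}\Big).
\]
The term $\psi$ describes how each bubble digs a hole in the other components. We look for critical points of the Lagrangian
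\[
\cL_p(u,v,\lambda,c)=J(u,v)-\lambda\cdot(\Xi(u)-\xi)-\sum_{i,a}c_{ia}\int(v-U_i)\zeta_{ia}
\]
near $X_p=(\bar u,\bar v,\nabla\cI(\xi),0)$, and then choose $p$ so that the multipliers vanish.

\section{Reduction to a finite dimensional problem}

\subsection{Study of the linear part}

\begin{lemma}\label{lin}
Let $V\ge0$ be bounded. Assume that $|\log\sigma|\ge C_0k$ with $C_0$ large, that $\sigma^{9/8}\le\delta_i\le\sigma^{7/8}$, and that $d(x_i),|x_i-x_j|\ge\sigma^{1/8}$. Then the problem
\[
-\Delta\phi+V\phi-3\sum_iU_i^2\phi=h+\sum_{i,a}c_{ia}\zeta_{ia},\qquad\int\phi\,\zeta_{ia}=g_{ia},\qquad\phi\in H^1_0(\Omega),
\]
has a unique solution $(\phi,c)$, and $\|\phi\|+\max|c_{ia}|\le Ck(\|h\|+\max|g_{ia}|)$.
\end{lemma}
\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. Let $\chi_i$ equal $1$ for $|x-x_i|\le\sigma^{3/4}$ and $0$ for $|x-x_i|\ge\sigma^{1/2}$, with $|\nabla\chi_i|\le C(|x-x_i||\log\sigma|)^{-1}$. By Hardy's inequality, the commutator $[\Delta,\chi_i]$ has norm $O(1/|\log\sigma|)$ from $\mathcal D^{1,2}$ to its dual. The functions $\chi_iV$, $\chi_i\sum_{j\ne i}U_j^2$ and $(1-\chi_i)U_i^2$ are $O(\sigma^{1/4})$ in $L^2$. The nondegeneracy of $U$, applied to $\chi_i\phi$, gives
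\[
\|\chi_i\phi\|+\max_a|c_{ia}|\le C\big(\|h\|+\max|g_{ia}|+\|\phi\|/|\log\sigma|\big).
\]
Inverting $-\Delta+V$ in the equation, we get $\|\phi\|\le C\|h\|+C\sum_i(\|\chi_i\phi\|+\max_a|c_{ia}|+\sigma^{1/4}\|\phi\|)$. The terms containing $\|\phi\|$ are absorbed because $k/|\log\sigma|$ is small.
\end{proof}

\subsection{Estimates on the remainder term}

\begin{lemma}\label{err}
For admissible $p$, $\|\cL_p'(X_p)\|=O_*(\sigma^2)$.
\end{lemma}
\begin{proof}
We have $0\le U_i-W_i=(U_i-PU_i)+G_V[VPU_i]=O_*(\sigma)$. Hence
\begin{equation}\label{hi}
h_i:=\bar v-U_i=O_*(\sigma)\ \text{ in }B_i,\qquad\bar v=O_*(\sigma)\ \text{ outside }\textstyle\bigcup_i\frac12B_i .
\end{equation}
Direct computation shows that, in $L^{4/3}(\Omega)$, the functions $U_i$ and $U_i^2$ are $O_*(\sigma)$, while $\psi$, $\psi\bar v$ and $|x-x_i|U_i^2$ are $O_*(\sigma^2)$. The constraints therefore hold up to $O_*(\sigma^2)$.

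The error in the equation for $v$ is $\sum U_i^3-\bar v^3+(V_{\bar u}-V)\bar v$, which is $O_*(\sigma^2)$ in $L^{4/3}$. Since $\psi$ is bounded, the error in the equation for $u_l$ is $-\Delta\psi_l+b_l(w_l+\psi_l)\bar v^2+O(|\psi|)$. By the equation for $\Upsilon_l$ and \eqref{hi}, this is bounded by
\[
C|\psi|+O_*(\sigma^2)+\sum_i\big(C|x-x_i|U_i^2+O_*(\sigma)U_i\big).\qedhere
\]
\end{proof}

\subsection{The nonlinear part}

\begin{proposition}\label{red}
For large $k$ and admissible $p$, $\cL_p$ has a unique critical point within distance $k^{-C}$ of $X_p$, and it lies within distance $O_*(\sigma^2)$. The critical value $\widetilde J(p)$ is smooth, is invariant under permutations of the bubbles, and has the following properties.
\begin{enumerate}
\item[(i)] $\widetilde J(p)=\cL_p(X_p)+O_*(\sigma^4)$.
\item[(ii)] In the variables $(\xi,x,\log\delta)$, its directional derivatives of order $q$ are bounded by $k^{C_q}$.
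\item[(iii)] Its critical points give positive solutions of \eqref{s}.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\|\psi\|=O_*(\sigma)$. The $u$-block of $\cL_p''(X_p)$ is coercive on $\ker\Xi$, because $b_l\bar v^2\ge0$. The $v$-block is that of Lemma \ref{lin} up to $O_*(\sigma)$, and the mixed block is $O_*(\sigma)$. So $\cL_p''(X_p)^{-1}$ has norm at most $k^C$. Since $J$ is a polynomial, the contraction principle and Lemma \ref{err} give the first assertion and (i).

To prove (ii) along a line with $x$-component $x+t\dot x$, pull the problem back by the diffeomorphism $\mathrm{id}+t\sum_i\eta_i\dot x_i$, which is a translation on the support of each $\zeta_{ia}$. The pulled back $\zeta_{ia}$ depend only on $\delta_i$, and $(\delta_i\partial_{\delta_i})^q\zeta_{ia}$ is bounded in $L^{4/3}$. The numbers $\int U_i\zeta_{ia}$ are constant. All the $t$-derivatives of the coefficients of the pulled back Lagrangian are thus bounded by powers of $k$. Differentiating the equation of the critical point gives (ii).

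Finally, $\partial_\xi\widetilde J=\lambda$. The derivatives $\delta_i\partial_{\delta_i}\widetilde J$ and $\delta_i\partial_{x_i}\widetilde J$ are obtained from $(c_{ia})_a$ through the matrix $(\int\zeta_aZ_b)+o(1)$. So the multipliers vanish at a critical point of $\widetilde J$. The negative part of each component is small in $L^4$; testing the equation with it and using $\beta_{ij}<0$, we see that it vanishes. Elliptic regularity and the strong maximum principle give (iii).
\end{proof}

\section{Expansion of the reduced energy}\label{sec:energy}

\subsection{The expansion}
Put $\omega=(V/8\pi^2)^{1/2}$. Near $\partial\Omega$ this is $d$ times a smooth positive function. We recall some standard properties of $G_V$, all uniform in $\xi$. They follow from Green function estimates, Hadamard's parametrix, and the identity $\partial_\xi G_V=-G_V(\partial_\xi V)G_V$. First,
\begin{equation}\label{G1}
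G_V(x,y)\asymp\frac{d(x)d(y)}{|x-y|^2\,(|x-y|+d(x)+d(y))^2}.
\end{equation}
Next, there is a smooth function $R_0$ such that, for $y,z\in B_{d(x)/2}(x)$,
\begin{multline}\label{G2}
G_V(y,z)=\Gamma(y-z)+\omega(x)^2\log|y-z|-R_0(x)\\
+O\big(d(x)^{-C}(|y-x|+|z-x|)(1+|\log|y-z||)\big).
\end{multline}
All derivatives of $G_V$ and $R_0$ are bounded by negative powers of $d$ and $|x-y|$, and
\begin{equation}\label{G3}
|\partial_\xi G_V(x,y)|\le C(1+|\log|x-y||),\qquad|\partial_\xi R_0|\le C(1+|\log d|).
\end{equation}
Rescaling to the half-space gives $d^2R_0\to(16\pi^2)^{-1}$ and $d\,\partial_n\log R_0\to-2$ as $d\to0$.

\begin{proposition}\label{exp}
There are constants $\gamma_l$ such that, with $R=R_0+\sum_l\gamma_lw_l^2$,
\[
\widetilde J=\cI(\xi)+kS+\frac{A^2}2\Big[\sum_i\delta_i^2\Big(\omega(x_i)^2\log\frac1{\delta_i}+R(x_i)\Big)-\sum_{i\ne j}\delta_i\delta_jG_V(x_i,x_j)\Big]+\mathcal R .
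\]
The remainder $\mathcal R$ and its first two derivatives in $(\xi,x,\log\delta)$ are $O(\sigma^{5/2})$.
\end{proposition}
\begin{proof}
Since $\int|\psi|^2=O_*(\sigma^4)$, we have
\begin{multline*}
\cL_p(X_p)=\cI(\xi)+\Big[\frac12\|\psi\|^2+\frac12\int(V_{\bar u}-V)\bar v^2\Big]\\
+\Big[\frac12\sum_i\int U_i^3\bar v-\frac14\int\bar v^4\Big]+O_*(\sigma^4).
\end{multline*}
By scaling, the first bracket equals
\[
\frac12\sum_{i,l}\delta_i^2w_l(x_i)^2\int_{\R^4}\big(|\nabla\Upsilon_l|^2+b_lU^2(2\Upsilon_l+\Upsilon_l^2)\big)+O_*(\sigma^3).
\]
By \eqref{hi}, the second equals $kS-\frac12\sum_i\int_{B_i}U_i^3h_i+O_*(\sigma^4)$. For $j\ne i$ we have $\int_{B_i}U_i^3W_j=A^2\delta_i\delta_jG_V(x_i,x_j)+O_*(\sigma^3)$. By \eqref{G2},
\[
\int_{B_i}U_i^3(W_i-U_i)=A^2\delta_i^2\big[\omega(x_i)^2(\log\delta_i+\mathrm{const})-R_0(x_i)\big]+O_*(\sigma^3).
\]
Hence $\mathcal R=O_*(\sigma^3)$, also on a slightly larger set of parameters. By Proposition \ref{red}(ii), the derivatives of $\mathcal R$ of order $24$ are at most $k^C$. The one-dimensional interpolation inequality, on segments of length $k^{-C}$, bounds the first two derivatives by $O_*(\sigma^{11/4})$.
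\end{proof}

Write $A\,\omega(x_i)\delta_i=\sigma\Lambda_i$, with $\Lambda_i>0$ and $\sum\Lambda_i^2=1$. The explicit part of $\widetilde J-\cI-kS$ becomes $\frac12\sigma^2(\log\frac1\sigma-\Psi)$, where
\begin{gather*}
\Psi(\xi,x,\Lambda)=\sum_{i\ne j}g(x_i,x_j)\Lambda_i\Lambda_j-\sum_ih(x_i)\Lambda_i^2+\sum_i\Lambda_i^2\log\Lambda_i,\\
g(x,y)=\frac{G_V(x,y)}{\omega(x)\omega(y)},\qquad h=\frac R{\omega^2}+\log(A\omega).
\end{gather*}
We have $g\ge c>0$ by \eqref{G1}, and $h\ge-C$. Near $\partial\Omega$ we have $h\asymp d^{-4}$. We consider $\Psi$ on the compact space
\[
\cP=\{(x,\Lambda):\ d(x_i)\ge k^{-3},\ \Lambda_i\ge k^{-14},\ |\Lambda|=1\}/\mathfrak S_k ,
\]
with $\Psi=+\infty$ where two points coincide. This is the quotient of a manifold with corners by the symmetric group, and all our constructions are equivariant.

On the set $\{k^3\le\Psi\le k^{11}\}$ we have $|x_i-x_j|\ge ck^{-20}$, so the parameters with $|\log\frac1\sigma-\Psi-\frac12|\le\frac14$ are admissible. By Proposition \ref{exp}, $\widetilde J$ has in this range of $\sigma$ a unique critical point, which is a nondegenerate maximum. Its value is $\cI(\xi)+kS+\theta(\xi,x,\Lambda)$, where
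\begin{equation}\label{theta}
\theta=\tfrac14e^{-1-2\widetilde\Psi},\qquad\|\widetilde\Psi-\Psi\|_{C^1}\le e^{-k^2}.
\end{equation}
So interior critical points of $\cI+\theta$ give positive solutions of \eqref{s}.

\subsection{Critical configurations}

\begin{lemma}\label{crit}
Let $\xi\in N$, and let $(x,\Lambda)$ be a critical point of $\theta(\xi,\cdot)$ on $\cP$ with $ck^4\le\Psi\le k^{10}$. Then, for large $k$:
\begin{enumerate}
\item[(i)] $d(x_i)>k^{-3}$ and $\Lambda_i>k^{-14}$ for all $i$;
\item[(ii)] $\sum_{x_i\notin\Sigma}\Lambda_i^2\le C/k$;
\item[(iii)] $d_\xi\theta[\dot\xi]=4\Psi\theta\big(\sum_i\frac{\dot\omega}\omega(x_i)\Lambda_i^2+o(|\dot\xi|)\big)$, where $\dot\omega=d_\xi\omega[\dot\xi]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_{ij}=g(x_i,x_j)$, $h_i=h(x_i)$, $d_i=d(x_i)$ and $r_{ij}=|x_i-x_j|$. Note that $h_i\le Ck^{12}$.

\emph{Step 1: the amplitudes.} We have $\partial_{\Lambda_i}\widetilde\Psi=2L\Lambda_i-\nu_i$, where $\nu_i\ge0$ vanishes unless $\Lambda_i=k^{-14}$. In that case $\nu_i\le2\Lambda_i(|L|+Ck^{12})$. Multiplying by $\Lambda_i$ and summing gives $L=\Psi+O(1)$. Since $g\ge c$, any index with $\Lambda_i\le\frac12$ satisfies $c/2\le\sum_jg_{ij}\Lambda_j\le Ck^{12}\Lambda_i$. Hence $\Lambda_i>k^{-14}$ for all $i$, and
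\begin{equation}\label{eig}
\sum_{j\ne i}g_{ij}\Lambda_j=\big(h_i+(1+o(1))\Psi\big)\Lambda_i,\qquad\text{so that}\qquad g_{ij}^2\le(h_i+2\Psi)(h_j+2\Psi).
\end{equation}

\emph{Step 2: the distance from the boundary.} We claim that $d_j\ge c\Psi^{-1/4}$ for all $j$, which proves (i). Let $d_i=\min_jd_j$, and suppose that $h_i/\Psi\to\infty$ along a sequence. Then $d_i\to0$, and \eqref{eig} gives $g_{ij}\le Cd_i^{-4}$. So $r_{ij}\ge cd_i$ by \eqref{G1}.

Rescale by $d_i$ around $x_i$ and normalize $G_V(\cdot,x_j)$ by its value at $x_i$. Any limit is a multiple either of the height function of the half-space, or of its Green function with pole at height at least $1$. In both cases the normal derivative at a point of height $1$ is positive. Therefore, uniformly in $j$,
\[
d_i\,\partial_n\log g(x_i,x_j)\ge-1-o(1),\qquad d_i\,\partial_n\log h(x_i)\to-4 .
\]
By \eqref{eig}, the derivative of $\widetilde\Psi$ when $x_i$ moves inward is at least $(2-o(1))\Lambda_i^2h_i/d_i>0$. This direction is allowed and decreases $\theta$, a contradiction.

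\emph{Step 3: the interior weight.} Fix $x_0\notin\Sigma$ and a small $\rho>0$. Divide $\{\rho\le|x-x_0|<2\rho\}$ into $2k$ shells of equal width. At least $k$ of them contain no point $x_i$. Given an empty shell, let $B$ be the set of indices of the points that it encloses. In $B_{2\rho}(x_0)$ we have
\[
\big((x-x_0)\cdot\nabla_x+(y-x_0)\cdot\nabla_y\big)g=-(2+O(\rho))g,
\]
while $|\nabla_xg(x,y)|\le C|x-y|^{-3}$ for all $y\in\Omega$. The derivative of $\widetilde\Psi$ under the dilation of the points of $B$ about $x_0$ is zero. Together with \eqref{eig}, this gives
\[
\Psi\sum_{|x_i-x_0|<\rho}\Lambda_i^2\le C+C\sum_{i\in B,\ j\notin B}\Lambda_i\Lambda_j\,r_{ij}^{-3}.
\]
A pair $i,j$ is separated by at most $2kr_{ij}/\rho$ empty shells, and by none if $r_{ij}<\rho/2k$. Averaging over $k$ empty shells, we bound the right hand side by $C+Ck^2(\sum\Lambda_i)^2\le Ck^3$. Since $\Psi\ge ck^4$, a finite covering proves (ii).

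\emph{Step 4: the derivative in $\xi$.} By \eqref{eig}, the variation of $\omega$ contributes $-2\Psi(\sum_i\frac{\dot\omega}\omega(x_i)\Lambda_i^2+o(|\dot\xi|))$ to $d_\xi\Psi[\dot\xi]$. By \eqref{G3} and Step 2, the variation of $G_V$ and $R$ contributes at most
\[
C|\dot\xi|\log k\,\Big(\sum_i\Lambda_i/d_i\Big)^2\le C|\dot\xi|\,k\,\Psi^{1/2}\log k=o(\Psi|\dot\xi|).
\]
Now (iii) follows from \eqref{theta}.
\end{proof}

\subsection{A linking in the space of configurations}

\begin{lemma}\label{link}
There is $c_1>0$ such that, for every large $k=2^l$, there are a closed set $D\subset\cP$ and a chain $\gamma$ in $\cP$ with the following properties. For all $\xi\in N$,
\[
\Psi\le Ck^9\ \text{ on }D,\qquad\Psi\ge c_1k^4\ \text{ on }\gamma,\qquad\Psi>k^{11}\ \text{ on }\partial\gamma .
\]
Moreover $[\gamma]\ne0$ in $H_*(\cP,\cP\setminus D)$.
\end{lemma}
\begin{proof}
We use Lemma \ref{top}. Let $\mathrm{Conf}(X)$ be the space of unordered $k$-tuples of distinct points of $X$. It carries the vector bundle with fibre $\{y\in(\R^{\nu-1})^k:\sum y_i=0\}$, on which $\mathfrak S_k$ acts by permutations. Let $\mathsf e$ be its Euler class modulo $2$, which has degree $(k-1)(\nu-1)$.

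\emph{The set $D$.} In a chart $\R^\nu\subset S^\nu$, consider the configurations
\[
\Big\{\sum_{q=1}^l4^{-q}\epsilon_q\,\vartheta_{\epsilon_1\dots\epsilon_{q-1}}:\ \epsilon\in\{\pm1\}^l\Big\},\qquad\text{with all }\vartheta_{\epsilon_1\dots\epsilon_{q-1}}\in S^{\nu-1}.
\]
They form a closed submanifold $Y\subset\mathrm{Conf}(S^\nu)$ of dimension $(k-1)(\nu-1)$, and their points are at mutual distance at least $k^{-2}$. Projecting the points onto $\R^{\nu-1}$ and subtracting the mean defines a section of the bundle over $Y$. It vanishes only at the configuration in which all the $\vartheta$'s are vertical, and it does so transversally. Hence $\langle\mathsf e,[Y]\rangle=1$. Put $D=\{(x,\Lambda):\{\pi(x_i)\}\in Y\}$. On $D$ we have $r_{ij}\ge ck^{-2}$, so $g_{ij}\le Ck^8$ and $\Psi\le Ck^9$.

\emph{The chain $\gamma$.} Triangulate $M$, and take $f:M\to\R^{\nu-1}$ affine and of rank $\nu-1$ on each top simplex. Every fibre of $f$ is a union of boundedly many segments. So among $k$ points of one fibre there are two at distance less than $C_2/k$. It follows that the section $(f(z_i)-\text{mean})_i$ over $\mathrm{Conf}(M)$ does not vanish outside the open set $\mathcal Z$ of configurations containing such a pair. Therefore $\mathsf e\cap[\mathrm{Conf}(M)]$ is represented by a chain $\gamma_0$ in $\mathcal Z$, whose boundary consists of configurations arbitrarily close to a collision.

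We map $\gamma_0$ to $\cP$ by setting $x_i=\iota_{T/k}(z_i)$, with $T$ large and fixed, and choosing $\Lambda$ as follows. Let $Q_{ij}=(1+k^4r_{ij}^4)^{-1}$ for $i\ne j$, and $Q_{ii}=0$. Let $\Lambda^0$ be the positive unit eigenvector of $Q$, which depends continuously on $x$, and put $\Lambda_i^2=(1-k^{-2})(\Lambda_i^0)^2+k^{-3}$. On $\mathcal Z$ the top eigenvalue of $Q$ is at least a constant $c>0$ independent of $T$. By \eqref{G1}, $g_{ij}\ge ck^4T^{-2}Q_{ij}$, while $h_i\le Ck^4T^{-4}$. So $\Psi\ge c_1k^4$ on the image $\gamma$ if $T$ is large, and $\Psi>k^{11}$ on $\partial\gamma$.

\emph{The linking.} The map induced by $\pi\circ\iota_{T/k}$ on symmetric products has odd degree over $\mathrm{Conf}(S^\nu)$, and it pulls $\mathsf e$ back to $\mathsf e$. The intersection number of the image of $\gamma$ with $Y$ is therefore $\langle\mathsf e,[Y]\rangle=1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

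We first describe the sublevels of $\cI$. For small $\kappa\ge0$ and $t>0$, let
\[
N_{\kappa,t}=\{\xi\in N:\ \cI+\kappa\chi\le E+t\}.
\]
We call this set \emph{upper} if $t>\kappa$, and \emph{lower} if $t<\kappa$.

\begin{lemma}\label{sub}
For small $\kappa$ and $t$, the inclusions between upper sets are homotopy equivalences, and so are the inclusions between lower sets. If a lower set is contained in an upper one, the homology of the pair is nonzero.
\end{lemma}
\begin{proof}
We claim that, for small $\eps_0$ and $\kappa$, the only critical points of $\cI+\kappa\chi$ on $N$ with value in $(E,E+\eps_0]$ are those of $\Xi(K)$, at the level $E+\kappa$. On $\partial N$ there are none, by \eqref{N} where $\chi>0$, and by analyticity where $\chi=0$. Interior critical points with $\chi'=0$ are zeros of $\nabla\cI$, so they lie at the level $E+\kappa\chi$. At an interior critical point with $\chi'>0$ and $\kappa>0$ we would have $I'(w_\xi)=-\kappa\chi'e$. Letting $\kappa\to0$, this contradicts Proposition \ref{tame}(ii), since $\tau(\phi)>0$.

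The claim and the deformation lemma give the homotopy equivalences. They also identify the homology of the pair with the critical groups of the background.
\end{proof}

Next we extend $\theta$ to the whole of $N\times\cP$. Put
\[
\theta^+=e^{-c_1k^4},\qquad\theta^-=e^{-k^{10}},\qquad a=\theta^-/10 .
\]
Choose a smooth function $\varphi$ with $\varphi=a/2$ on $[0,a/4]$, $\varphi(t)=t$ on $[a,4\theta^+]$, and $\varphi=5\theta^+$ on $[6\theta^+,\infty)$. We also require that $\varphi'>0$ on $(a/4,6\theta^+)$ and that $t\varphi'\le C\varphi$. Define $\Theta=\varphi(\theta)$ where $k^3\le\Psi\le k^{11}$, and extend it by the constants $5\theta^+$ and $a/2$ on the two sides. Then $\Theta$ is smooth and $|\nabla_\xi\Theta|\le k^C\Theta$. Finally, set
\[
\cF(\xi,x,\Lambda)=\cI(\xi)+\chi(\xi)\,\Theta(\xi,x,\Lambda).
\]

\begin{lemma}\label{hom}
If $\frac32a\le t_1\le2a$ and $2\theta^+\le t_2\le3\theta^+$, then $H_*(\{\cF\le E+t_2\},\{\cF\le E+t_1\})\ne0$.
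\end{lemma}
\begin{proof}
By Lemma \ref{sub}, there is a relative cycle $z$ of $(N_{0,a},N_{\theta^+,a})$ that is nonzero in $H_*(N_{0,t_2},N_{\theta^-,t_1})$. By Lemma \ref{link}, $\Theta\le\theta^+$ on $\gamma$, $\Theta=a/2$ on $\partial\gamma$, and $\Theta\ge\theta^-$ on $D$.

Thus $\cF\le E+2\theta^+$ on $z\times\gamma$, and $\cF\le E+\frac32a$ on $\partial z\times\gamma$ and on $z\times\partial\gamma$. So $z\times\gamma$ is a relative cycle of the pair in the statement. This pair is included in
\[
(N_{0,t_2},N_{\theta^-,t_1})\times(\cP,\cP\setminus D),
\]
where $z\times\gamma$ is nonzero by the K\"unneth formula.
\end{proof}

\begin{lemma}\label{true}
For large $k$, every critical point of $\cF$ with value in $[E+\frac32a,E+3\theta^+]$ is interior, and $\cF=\cI+\theta$ near it. Its distance from $\Xi(K_0)\times\cP$ tends to zero as $k\to\infty$.
\end{lemma}
\begin{proof}
Consider a sequence of such points with $k\to\infty$. If $\chi(\xi)=0$, then $\xi$ is a critical point of $\cI$ on $N$ with value in $(E,E+\eps_0]$, and we have excluded this. So $\chi(\xi)>0$. By \eqref{N}, $\xi$ is interior, and along a subsequence $\xi\to\Xi(w)$ with $w\in K_0$. We have
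\begin{equation}\label{xi}
d\cI=-\chi\,\varphi'(\theta)\,d_\xi\theta-\Theta\,\chi'\,d\xi_1 .
\end{equation}
Hence $|d\cI|\le k^C\Theta$, and the \L ojasiewicz inequality gives $\cI-E=o(\Theta)$. If $\varphi'(\theta)>0$, then Lemma \ref{crit} applies.

Suppose that the background is of type (b) and that $\xi_1\le2\tau_0$. Put $Q=\chi\varphi'\Psi\theta+\Theta\chi'$. By \eqref{xi} and Lemma \ref{crit}(iii), $|d\cI|\le CQ$. Apply Proposition \ref{tame}(ii) to the sequence $w_\xi$, and take $\dot\xi=\Xi(\phi)$. Since $\phi\in\ker I''(w)$, the ratio $\dot\omega/\omega$ converges uniformly to $\phi/w$, which is bounded in $\Omega$ and at least $\frac12$ in $\Sigma$. Also $\dot\xi_1=\tau(\phi)>0$. Lemma \ref{crit}(ii)--(iii) and \eqref{xi} now give
\[
I'(w_\xi)\phi=d\cI[\dot\xi]\le-cQ .
\]
The left hand side is $o(|d\cI|)=o(Q)$. Therefore $Q=0$, which means that $\xi_1=2\tau_0$ and $\varphi'(\theta)=0$.

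In all cases, then, $\chi(\xi)=1$ and $\cF-E=(1+o(1))\Theta$. So $a<\Theta<4\theta^+$ and $\varphi'(\theta)=1$. This excludes $\xi_1=2\tau_0$ for type (b), and Lemma \ref{crit}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
The critical points in Lemma \ref{true} give a compact set of positive solutions of \eqref{s}, with the stated asymptotic behaviour. Since $J$ is analytic and has Fredholm Hessian, it takes finitely many values on this set. Choose regular values $E+t_1$ and $E+t_2$ as in Lemma \ref{hom}. By the Morse inequalities, the critical set of $\cF$ at one of the intermediate levels has nonzero critical groups.

Near the corresponding solutions, the constraints $\int(v-U_i)\zeta_{ia}=0$ determine $(x,\delta)$ up to permutation, by the implicit function theorem. So $\cF+kS$ is obtained from $J$ by a nondegenerate Ljapunov--Schmidt reduction, followed by the elimination of the nondegenerate variable $\sigma$. The corresponding critical set of $J$ is therefore isolated and has nonzero critical groups.
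\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{ess} gives a background for the first component. Theorem \ref{step}, applied with a fixed large $k$, gives a background of type (a) for the first two components. We go on in this way, and in the last step we let $k\to\infty$.

At each step the old components stay close to a compact set, so those that were not proportional remain so. The new component is not proportional to any of them, because $\|v\|_2\to0$ and $\|v\|_4\to\infty$.
\end{proof}

\appendix

\section{The single equation near blow-up}\label{appA}

Here we prove Proposition \ref{tame}. Since it concerns positive functions, we replace $(u^+)^4$ by $u^4$ in $I_0$.

\subsection{The reduced function}
Fix $j\ge1$ and distinct points $x_1^*,\dots,x_j^*\in\{d\ge d_0\}$. Write $\delta_i=e^{-s}\Lambda_i$, where now $\Lambda_1=1$, and let $y=(\Lambda_2,\dots,\Lambda_j,x)$ vary near a point $y^*=(\Lambda^*,x^*)$ with $\Lambda_i^*>0$. For large $s$, Lemma \ref{lin} with $V=0$ gives a unique $u_{s,y}$, close to $\sum PU_i$ in $H^1_0$, such that
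\begin{equation}\label{LS}
-\Delta u=u^3+\sum_{i,a}c_{ia}\zeta_{ia},\qquad\int(u-U_i)\zeta_{ia}=0 .
\end{equation}
It satisfies $\|u_{s,y}-\sum PU_i\|=O(e^{-2s})$. Put $f(s,y)=I_0(u_{s,y})-jS$. Then $f\to0$ as $s\to\infty$, and $\nabla f$ is obtained from $c$ through an invertible matrix.

Any function close to $\sum PU_i$ satisfies the constraints in \eqref{LS} after a small change of the parameters. Hence, by Proposition \ref{blow} and compactness, it suffices to prove the following. For $s$ large and $y$ near $y^*$, every solution $w=u_{s,y}$ of \eqref{e} has energy $jS$ and satisfies the conclusion of Proposition \ref{tame}(ii). Indeed, the remaining solutions with energy at most $E_0$ lie in a compact set, on which there are finitely many levels by analyticity.

\subsection{The neck}
In the variables $u(x_i+e^t\vartheta)=e^{-t}\hat u(t,\vartheta)$, the equation reads $\hat u_{tt}-B^2\hat u+\hat u^3=0$, where $B=(1-\Delta_{S^3})^{1/2}$ has spectrum $\{1,2,\dots\}$. Put $p=\frac12(\hat u-B^{-1}\hat u_t)$ and $q=\frac12(\hat u+B^{-1}\hat u_t)$. We work in the complex Banach algebra $\mathsf H=H^{7/4}(S^3)$, where $\|e^{-zB}\|\le e^{-\Re z}$ for $\Re z\ge0$. On a segment $[0,z]$, with data $p(0)=a$ and $q(z)=b$, the equation becomes
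\begin{equation}\label{duh}
\begin{aligned}
p(t)&=e^{-tB}a+\tfrac12\int_0^te^{-(t-t')B}B^{-1}(p+q)^3\,dt',\\
q(t)&=e^{-(z-t)B}b+\tfrac12\int_t^ze^{-(t'-t)B}B^{-1}(p+q)^3\,dt'.
\end{aligned}
\end{equation}
Define $\cS_z(a,b)=(q(0),p(z))$. We need two cases, both given by the contraction principle.

For real $z>0$, $\cS_z$ is holomorphic on a ball $\|a\|,\|b\|\le\rho_0$ independent of $z$. The solution is $O(\|a\|e^{-t}+\|b\|e^{t-z})$, and
\begin{equation}\label{shil}
\|q(0)\|\le C(\|a\|^3+e^{-z}\|b\|),\qquad\|p(z)\|\le C(e^{-z}\|a\|+\|b\|^3).
\end{equation}
For $z=\infty$ we have two half-cylinders, and $\cS_\infty(a,b)=(\cW(a),\cW(b))$. The relation $q=\cW(p)$ characterizes the small solutions decaying as $t\to+\infty$, and $p=\cW(q)$ those decaying as $t\to-\infty$.

For complex $z$ with $\Re z>0$, $\cS_z$ is defined on the ball of radius $\rho$ if $(1+|z|)\rho^2\le c$. It takes values in the ball of radius $2\rho$ and is holomorphic in $(z,a,b)$.

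\begin{lemma}\label{neck}
The map $\cS_s$ extends holomorphically to $\{\Re s>C,\ |\Im s|<ce^{\Re s/2}\}$, for data in the ball of radius $\rho_0$, and there $\cS_s-\cS_\infty=O(e^{-\Re s/4})$. Uniformly on horizontal half-strips,
\begin{equation}\label{dulac}
\cS_s-\cS_\infty\sim\sum_{n\ge1}e^{-ns}P_n(s),
\end{equation}
where the $P_n$ are polynomials in $s$ whose coefficients are bounded holomorphic functions of the data.
\end{lemma}
\begin{proof}
Let $\ell$ be large and $\rho=e^{-\ell/2}$. Let $\cM$ be any holomorphic map from the ball of radius $\rho$ to that of radius $2\rho$. We insert it between two necks of length $\ell$, that is, we solve
\[
\cS_\ell(a,q_1)=(q_0,p_1),\qquad\cM(p_1,q_2)=(q_1,p_2),\qquad\cS_\ell(p_2,b)=(q_2,p_3).
\]
If $q_1,p_2=O(\rho)$, then $p_1,q_2=O(\rho^2)$ by \eqref{shil}. By Cauchy's estimates, this system is a contraction in $(q_1,p_2)$. The resulting map $\cG[\cM](a,b)=(q_0,p_3)$ is holomorphic and uniformly Lipschitz in $\cM$.

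For real $z\le\infty$ we have $\cG[\cS_z]=\cS_{2\ell+z}$. The left hand side is holomorphic in the convex set $\{\Re z>0,\ |z|<ce^\ell\}$. As $\ell$ varies, these extensions agree on the real axis, and hence on their overlaps. Taking $2\ell=\Re s-1$ proves the first assertion.

Let $\mathsf Dg(s)=g(s+2\pi i)-g(s)$. We claim that, for every $M$ and on every half-strip,
\begin{equation}\label{diff}
\mathsf D^M\cS_s=O(e^{-M\Re s/4}).
\end{equation}
Write $s=2\ell+z$ with $\Re z=1$, and expand $\cS_z=\sum_l\cS_z^{(l)}$ into terms homogeneous of degree $2l+1$ in the data. If the data are finite sums of spherical harmonics, iterating \eqref{duh} shows that $\cS_z^{(l)}$ is a finite sum of terms $e^{-nz}z^r$, with $n\in\Z$ and $r\le l$. By density, $\mu\mapsto\cS^{(l)}_{z+2\pi i\mu}$ agrees on the integers with a polynomial of degree at most $l$.

Let $\cM_\mu$ be the sum of these polynomials for $l<M$. For complex $|\mu|\le1/\rho$, it maps the ball of radius $\rho$ into that of radius $2\rho$. So $\cG[\cM_\mu]$ is a bounded holomorphic function of $\mu$ in that disc, and its $M$-th difference at $0$ is $O(\rho^M)$. For $\mu=0,\dots,M$ it differs from $\cS_{s+2\pi i\mu}$ by $O(\rho^{2M+1})$. This proves \eqref{diff}.

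Finally, let $g(s)=(1-e^{s_0-s})^2(\cS_{s+i\eta}-\cS_\infty)$, with $s_0$ large and $\eta$ bounded. The factor is $2\pi i$-periodic, so $g$ satisfies \eqref{diff}. Let $\hat g(\zeta)=\int_{s_0}^\infty e^{\zeta s}g(s)\,ds$. By Cauchy's theorem,
\[
(e^{-2\pi i\zeta}-1)^M\hat g(\zeta)=\widehat{\mathsf D^Mg}(\zeta)+\sum_{l=1}^M(-1)^{M-l}\binom Ml e^{-2\pi il\zeta}\int_{s_0}^{s_0+2\pi il}e^{\zeta s}g(s)\,ds .
\]
So $\hat g$ is meromorphic in $\Re\zeta<M/4$, with poles only at positive integers. Since $g$ vanishes to second order at the points $s_0+2\pi il$, two integrations by parts show that $\hat g=O(|\zeta|^{-2})$ in vertical strips, away from the poles. Shifting the contour in the Laplace inversion formula gives \eqref{dulac}.
\end{proof}

\subsection{A quasi-analytic class}
For $K>0$ let $D_K=\{\Re s>0,\ \Re s>K\Re\sqrt s\}$. This domain is simply connected and invariant under translations to the right. On it, $\Re s>K^2$ and $|s|\le2(\Re s)^2/K^2$.

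We say that $F(s,y)$ belongs to the class $\cA$ on an open set $\cU\subset\C^r$ if the following two conditions hold, locally uniformly in $y\in\cU$.
\begin{itemize}
\item $F$ is holomorphic and $O(e^{C\Re s})$ on $D_K\times\cU$, for some $K$.
\item As $s\to+\infty$ along the real axis, $F\sim\sum_{n\ge n_0}e^{-ns}F_n(s,y)$. Here $n\in\Z$, and each $F_n$ is a power of $s$ times a function of $(1/s,y)$ holomorphic near $\{0\}\times\cU$.
\end{itemize}
This class is closed under sums, products, $\partial_y$, and contour integrals in $y$. It also contains $1/F$ whenever $F\to F_0(y)\ne0$ uniformly.

Suppose that $F$ is bounded on $D_K$ and is $O(e^{-Ms})$ on the real axis. The Phragm\'en--Lindel\"of principle, applied to $Fe^{M(s-K\sqrt s)}$ in each half of $D_K$ and then in the whole of $D_K$, gives
\[
|F|\le\sup|F|\cdot e^{-M\Re s/2}\quad\text{in }D_{2K}.
\]
So an element of $\cA$ with zero expansion vanishes identically. Applying the same estimate to the remainders of the expansion, we see that every $F\in\cA$ with $F\not\equiv0$ has a leading term:
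\begin{equation}\label{lead}
F=s^qe^{-ns}\big(F_0(y)+o(1)\big),\qquad F_0\not\equiv0,
\end{equation}
uniformly on $D_K$ as $K\to\infty$.

\begin{lemma}\label{glue}
The function $f$ and its first derivatives extend to elements of $\cA$ near $y^*$, and $f$ is bounded. Moreover, for real $y$ and $s\to+\infty$,
\begin{equation}\label{outer}
u_{s,y}=e^{-s}(\Phi_y+o(1))\quad\text{in }C^1(\overline\Sigma),\qquad\Phi_y=A\sum_i\Lambda_iG_0(\cdot,x_i),
\end{equation}
and this expansion can be differentiated in $s$ and $y$.
\end{lemma}
\begin{proof}
Fix $R$ large and $r$ small. We solve \eqref{LS} separately in the balls $B_{R\delta_i}(x_i)$, in the necks $R\delta_i<|x-x_i|<r$, and in the remaining region.

\emph{Inner problem.} Given a small $\mathsf q\in\mathsf H$, let $h$ be the harmonic function in $B_R$ with $q=\mathsf q$ and $p=0$ on $\partial B_R$, extended by zero. Consider
\[
\phi=\Gamma*\Big((\phi+h)^3+\sum_ac_a\zeta_a\Big),\qquad\int(\phi+h-U)\zeta_a=0,
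\]
in the space $\{(1+|x|^2)\phi\in L^\infty\}$. By the nondegeneracy of $U$, it has a solution near $(U,0)$ that is holomorphic in $\mathsf q$. Outside $B_R$, $\phi$ is a small decaying solution. So the inner Cauchy data of $\phi+h$ on $\partial B_R$ satisfy $q=\cW(p)+\mathsf q$. We write $p=P(\mathsf q)$, and note that $\|P(0)\|=O(1/R)$.

\emph{Outer problem.} Pull back by $\mathrm{id}+\sum_i\eta_i(x_i-x_i^*)$, where now $\eta_i=1$ on $B_{3r}(x_i^*)$ and $\eta_i=0$ on $\Sigma$. The coefficients of the pulled back Laplacian are holomorphic in $x$. Given small $\mathsf p_i\in\mathsf H$, take the decaying harmonic function outside $B_r(x_i^*)$ with $p=\mathsf p_i$. Extend it by zero inside that ball and cut it off within $B_{3r}(x_i^*)$. Let $h$ be the sum of these functions.

The implicit function theorem gives a small $\phi\in W^{2,8}\cap W^{1,8}_0(\Omega)$, holomorphic in $(\mathsf p,x)$, such that $\phi+h$ solves the equation away from the spheres $\partial B_r(x_i^*)$. Inside these spheres it is a small regular solution. So its outer Cauchy data satisfy $p=\cW(q)+\mathsf p_i$. We write $q=Q_i(\mathsf p,x)$, and note that $Q_i(0,x)=0$.

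\emph{Matching.} The $i$-th neck has length $s_i=s+\log(r/R\Lambda_i)$. The pieces fit together if and only if
\[
(\mathsf q_i,\mathsf p_i)=(\cS_{s_i}-\cS_\infty)\big(P(\mathsf q_i),Q_i(\mathsf p,x)\big),\qquad i=1,\dots,j .
\]
By Lemma \ref{neck}, this is a contraction with constant $O(e^{-\Re s/4})$, for $s\in D_K$ and complex $y$ near $y^*$. The fixed point is holomorphic and lies within $O(e^{-n\Re s/4})$ of the $n$-th iterate. By Taylor's formula, each iterate has an expansion of the form \eqref{dulac}. Hence so does the fixed point.

For real parameters, the glued function solves \eqref{LS}. On each neck its data are within $O(e^{-s/4})$ of those of $U_i$, so it is close to $\sum PU_i$ in $H^1_0$. It therefore equals $u_{s,y}$.

Now $\partial_sf=-\sum c_{ia}\int u_{s,y}\,\partial_s\zeta_{ia}$. After rescaling, this is a holomorphic function of $(\mathsf q_i)_i$ that vanishes at $0$. So $\partial_sf$ and $f=-\int_s^\infty\partial_sf$ belong to $\cA$, and hence so does $\partial_yf$.

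The restriction of $u_{s,y}$ to $\Sigma$ is a holomorphic function of $(\mathsf p,x)$, with values in $C^1(\overline\Sigma)$, that vanishes for $\mathsf p=0$. So it has an expansion \eqref{dulac}, which can be differentiated by Cauchy's estimates. Since $u_{s,y}=\sum PU_i+O(e^{-2s})$ in $H^1_0$, the first term is $e^{-s}\Phi_y$.
\end{proof}

In the next lemma we use the theorem of S\l odkowski \cite{Sl}: a holomorphic motion of a subset of $\C$, parametrized by a disc, extends to a holomorphic motion of $\C$.

\begin{lemma}\label{elim}
Let $F\in\cA$ near $y^*\in\C^r$, with $F\not\equiv0$. There are an arbitrarily small open neighbourhood $\cU$ of $y^*$ and a constant $K$ with the following property. Through every point of a dense open subset of $D_K\times\cU$ there passes the graph of a holomorphic map $y:D_K\to\cU$ on which $F$ has no zeros.
\end{lemma}
\begin{proof}
We argue by induction on $r$, noting that $K$ can always be increased. For $r=0$ the statement follows from \eqref{lead}.

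Let $r\ge1$ and $y^*=0$. Dividing by $s^qe^{-ns}$, we may assume that $F\to F_0\not\equiv0$. After a linear change of coordinates, $F_0\ne0$ on $\overline{\cU'}\times\{\rho/2\le|y_r|\le\rho\}$, for some small $\rho$ and some neighbourhood $\cU'$ of $0\in\C^{r-1}$. For large $K$, the same holds for $F$. The power sums of the zeros of $F(s,y',\cdot)$ in the disc $|y_r|<\rho/2$,
\[
p_a(s,y')=\frac1{2\pi i}\oint_{|y_r|=\rho}y_r^a\,\frac{\partial_{y_r}F}F\,dy_r,
\]
belong to $\cA$.

Let $l$ be the largest number of distinct zeros as $(s,y')$ varies. If $l=0$ there is nothing to prove. Otherwise put $\Delta=\det(p_{a+b})_{0\le a,b<l}\in\cA$. This determinant is nonzero exactly where there are $l$ distinct zeros. By induction, after shrinking $\cU'$, a generic point lies on a graph $y'(s)$ on which $\Delta\ne0$.

Along this graph the $l$ zeros are distinct holomorphic functions on the simply connected domain $D_K$. Together with the fixed set $\{|y_r|\ge\rho/2\}$, they define a holomorphic motion, which we extend to $\C$. The trajectory $y_r(s)$ of any other point of the disc stays in the disc and avoids the zeros. So $\cU=\cU'\times\{|y_r|<\rho/2\}$ has the required property.
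\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
Apply Lemma \ref{elim} to the product of those among $f$ and its first partial derivatives that are not identically zero. By the theorems of Montel and Hurwitz, \emph{every} point of $D_K\times\cU$ lies on a graph $y:D_K\to\overline\cU$ along which each of these functions is either identically zero or never zero. The family of all such graphs is compact. By Cauchy's estimate, $y'(s)\to0$ uniformly as $s\to+\infty$.

Let $w=u_{s_0,y_0}$ solve \eqref{e}. Along a graph through $(s_0,y_0)$ we have $\nabla f\equiv0$, so $f$ is constant. Letting $s\to\infty$ gives $f=0$. Thus $I_0(w)=jS$, which proves (i).

Let $u_n\to w$, and let $(s_n,y_n)\to(s_0,y_0)$ be the parameters for which $u_n$ satisfies the constraints in \eqref{LS}. Put $m_n=u_{s_n,y_n}$. By Lemma \ref{lin},
\begin{equation}\label{close}
\|u_n-m_n\|+\|I_0'(m_n)\|\le C\|I_0'(u_n)\|.
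\end{equation}
Take graphs $y_n(\cdot)$ through $(s_n,y_n)$, converging along a subsequence to a graph $y(\cdot)$ through $(s_0,y_0)$. Define
\[
\phi_n=-\big(\partial_su+\partial_yu\cdot\Re y_n'(s_n)\big)\big|_{(s_n,y_n)}\ \longrightarrow\ \phi=-\big(\partial_su+\partial_yu\cdot\Re y'(s_0)\big)\big|_{(s_0,y_0)} .
\]
Since $\nabla f\equiv0$ along $y(\cdot)$, the vector $(1,\Re y'(s_0))$ lies in the kernel of the real matrix $D^2f(s_0,y_0)$. So the multipliers $c$ vanish to first order in this direction, and $\phi\in\ker I_0''(w)$. By \eqref{outer}, $\phi/w\to1$ uniformly in $\Sigma$ as $s_0\to\infty$.

The function $f(s,y_n(s))$ is uniformly bounded, and it is either identically zero or never zero. Apply Harnack's inequality to the logarithm of its modulus. Writing $f_n=f(s_n,y_n)\to0$, we get
\[
|I_0'(m_n)\phi_n|\le C|f_n|\,\big|\log|f_n|\big|=o(|\nabla f(s_n,y_n)|)=o(\|I_0'(u_n)\|),
\]
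by the \L ojasiewicz inequality at $(s_0,y_0)$ and \eqref{close}. Finally,
\[
I_0'(u_n)\phi=I_0'(m_n)\phi_n+I_0'(m_n)(\phi-\phi_n)+I_0''(w)(u_n-m_n,\phi)+o(\|u_n-m_n\|).
\]
The third term on the right is zero, and the others are $o(\|I_0'(u_n)\|)$.
\end{proof}

\section{An essential set of solutions}\label{appB}

Here we prove Proposition \ref{ess}. We first exclude bubbling on a positive background, by the method of moving spheres in the form of \cite{LZ}.

\begin{lemma}\label{spheres}
Let $p_n\le3$, $p_n\to3$ and $\kappa_n\to0$. Let $u_n$ be bounded in $H^1_0$ and solve $-\Delta u_n=(u_n^+)^{p_n}-\kappa_ne$, with $\tau(u_n)\ge\tau_0$. Then, for large $n$, the $u_n$ are positive and uniformly bounded.
\end{lemma}
\begin{proof}
We drop the index $n$. Green's formula gives $\int(u^+)^pd\ge c$, and then $u\ge cd$. Near $\partial\Omega$ the equation is unperturbed, so $u$ is uniformly bounded there by the moving plane argument of \cite{dFLN,Han}.

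Suppose that $M=\max u=u(x_0)\to\infty$. Then $d(x_0)\ge c$. The function $\tilde u(y)=M^{-1}u(x_0+M^{(1-p)/2}y)$ solves $-\Delta\tilde u=\tilde u^p+O(M^{-p})$. By \cite{CGS}, it converges in $C^1_{\rm loc}$ to $\tilde U=(1+|y|^2/8)^{-1}$. Let $R=T\sqrt M$, with $T$ large and fixed. For $1\le\lambda\le4$ and $\lambda\le|y|\le R$, put
\[
\tilde u^\lambda(y)=\frac{\lambda^2}{|y|^2}\tilde u\Big(\frac{\lambda^2y}{|y|^2}\Big),\qquad z_\lambda=\tilde u-\tilde u^\lambda-C_1M^{-p}(|y|^2-\lambda^2).
\]
For large $C_1$ we have $-\Delta z_\lambda>\tilde u^p-(\tilde u^\lambda)^p$. So $z_\lambda$ is strictly superharmonic whenever it is nonnegative. On $|y|=R$ we have $\tilde u\ge c/M=cT^2R^{-2}$, $\tilde u^\lambda\le16R^{-2}$ and $M^{-p}R^2=o(R^{-2})$. Hence $z_\lambda>0$ there.

We claim that $z_1\ge0$. On bounded sets this follows from the convergence to $\tilde U$. For large $|y|$, the function $\tilde u+C_1M^{-p}(R^2-|y|^2)$ is superharmonic, so $\tilde u\ge7|y|^{-2}-o(R^{-2})$, whereas $\tilde u^1\le|y|^{-2}$. This proves the claim.

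By the strong maximum principle and Hopf's lemma, $z_\lambda\ge0$ for all $\lambda\in[1,4]$. In the limit $\tilde U\ge\tilde U^\lambda$ for $|y|\ge\lambda=4$, which is false for large $|y|$.
\end{proof}

Next we recall what we need from \cite{BC}, stated for the free functional. Fix a small $t_0>0$ and put $\bar\iota=\iota_{t_0}$. Let $C_j$ be the space of measures $\sum_{i=1}^jt_i\delta_{z_i}$ on $M$ with $t_i\ge0$ and mass at most $T$, where $T$ is large. Let $C_j'$ be the union of $C_{j-1}$ and of the measures of mass $T$. Put $C_0=\{0\}$ and $C_0'=\emptyset$, and define
\[
F_\delta\Big(\sum t_i\delta_{z_i}\Big)=\sum t_iPU_{\delta,\bar\iota(z_i)} .
\]
The space $C_j\setminus C_j'$ is a manifold, with fundamental class $[C_j]\in H_*(C_j,C_j')$. Let $o\in H^\nu(SP^jS^\nu)$ be the class on the symmetric product dual to the configurations containing a given point. Let $o_j$ be its pull-back to $C_j\setminus C_j'$ under the map $\{z_i\}\mapsto\{\pi\bar\iota(z_i)\}$. Bahri and Coron prove the following facts.
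\begin{enumerate}
\item[(B1)] $I_0\circ F_\delta\le jS+o(1)$ on $C_j$ as $\delta\to0$, and $I_0\circ F_\delta\le-1$ on the measures of mass $T$. On the set where $I_0\circ F_\delta\ge jS-\eps$, we have $t_i\to1$ and $|\bar\iota(z_i)-\bar\iota(z_l)|/\delta\to\infty$ for $i\ne l$, as $\eps,\delta\to0$.
\item[(B2)] There is $j_0$ such that $I_0\circ F_\delta\le j_0S$ on $C_{j_0}$ for all small $\delta$.
\item[(B3)] $\partial(o_j\cap[C_j])=[C_{j-1}]$.
\end{enumerate}
For (B3), note that $o_j\cap[C_j]$ is represented by the measures having an atom at one of an odd number of given points, and that the boundary arises when this atom disappears.

\begin{proof}[Proof of Proposition \ref{ess}]
Suppose that neither (a) nor (b) holds. Put $E_0=(j_0+1)S$ and $W_t=\{I_0<t\}$. By \cite{St}, a Palais--Smale sequence for $I_0$ is, up to $o(1)$, the sum of an element of $\cK\cup\{0\}$ and finitely many bubbles. By Proposition \ref{tame}(i), the Palais--Smale condition fails at only finitely many levels below $E_0$.

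The space $SP^jS^\nu$ is a compact polyhedron, so it is a retract of a neighbourhood in the space of measures on $S^\nu$ of mass at most $j+1$. Let $\cV_j\subset H^1_0$ be the preimage of an open such neighbourhood under $u\mapsto\pi_*((u^+)^4dx)/4S$. The retraction defines a class $o\in H^\nu(\cV_j)$. By \cite{St} and Proposition \ref{blow}, we can fix $\tau_0\le\tau_*/2$ and $r,\gamma,\eps>0$ such that, for $j\le j_0$,
\begin{equation}\label{near}
|I_0(u)-jS|\le\eps,\quad\tau(u)\le3\tau_0,\quad\|I_0'(u)\|\le\gamma\qquad\Longrightarrow\qquad B_{2r}(u)\subset\cV_j .
\end{equation}

\emph{Step 1.} Let $0<E<E_0$. Take $\chi\equiv1$ if $E\notin S\N$, and the cut-off associated with $\tau_0$ otherwise. Put $\Phi=I_0+\kappa\chi\circ\tau$. We claim that, for small $\kappa$, the map
\begin{equation}\label{zero}
H_*(\{\Phi<E+2\kappa\},\{\Phi<E+\kappa/3\})\to H_*(\{\Phi<E+3\kappa\},\{\Phi<E+\kappa/2\})
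\end{equation}
is zero.

For $p<3$, let $\Phi_p$ be obtained from $\Phi$ by replacing $\frac14(u^+)^4$ with $\frac1{p+1}(u^+)^{p+1}$. It satisfies the Palais--Smale condition. Consider its critical points with values in $[E+\kappa/4,E+3\kappa]$, as $p\to3$.

Those with $\chi'=0$ do not blow up: otherwise, by Proposition \ref{blow}, their values would tend to a point of $S\N+\kappa\chi(0)$, which is outside the interval. Those with $\chi'>0$ do not blow up either, by Lemma \ref{spheres}. So they converge to critical points of $\Phi$. For small $\kappa$, no such critical point has $\chi'>0$, by Lemma \ref{spheres} and Proposition \ref{tame}(ii), as in the proof of Lemma \ref{sub}. The limits therefore lie in the compact isolated critical set $K=\cK_E\cap\{\chi=1\}$, at the level $E+\kappa$.

Near $K$, all the $\Phi_p$ admit the convex reduction of Section \ref{sec:ansatz}, and the reduced functions converge in $C^1$. By the stability of critical groups, for $p$ close to $3$ we get
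\[
H_*(\{\Phi_p\le E+\tfrac52\kappa\},\{\Phi_p\le E+\tfrac25\kappa\})\cong C_*(\Phi,K)=0 .
\]
Now $\Phi_p\to\Phi$ uniformly on compact sets, and $\Phi\le\Phi_p+o(1)$ everywhere by Young's inequality. So any given cycle in the source of \eqref{zero} lies in the above pair, and this pair is contained in the target. This proves the claim.

For $E\notin S\N$ the map \eqref{zero} is also an isomorphism, so the homology of the sublevels does not change across $E$. Consequently, for small $\eps$,
\begin{equation}\label{between}
H_*(W_{jS-\eps},W_{(j-1)S+\eps})=0 .
\end{equation}

\emph{Step 2.} We prove by induction on $j\le j_0$ that $F_{\delta*}[C_j]\ne0$ in $H_*(W_{jS+\eps},W_{jS-\eps})$, for small $\eps$ and then small $\delta$. For $j=0$ this holds because $0$ is a strict local minimum of $I_0$.

Suppose that it fails for some $j\ge1$. Put $E=jS$ and take $\eps=\kappa$ small. Then $F_\delta[C_j]$ bounds, modulo $W_{E-\kappa}$, a chain in $W_{E+\kappa}$. For small $\delta$ we have $\chi\circ\tau=0$ on $F_\delta(C_j)$. So this chain is a relative cycle in the source of \eqref{zero}. By Step 1, we can replace it by a chain with the same boundary that is contained in
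\[
\{\Phi<E+\kappa/2\}\subset W_-\cup\{\tau<2\tau_0,\ I_0<E+\kappa/2\},\qquad W_-:=W_{E-\kappa/2}.
\]
Apply a descending gradient flow of $I_0$, with speed at most $1$, for a short time independent of $\kappa$. A trajectory starting in the second set has two possibilities. Either it meets a point as in \eqref{near}, and then it stays in $\cV_j$; or its energy drops by a fixed amount, and then it ends in $W_-$. By (B1), the trajectories starting on $F_\delta(C_j)$ stay in $\cV_j\cup W_-$. Therefore
\[
F_{\delta*}[C_j]=0\quad\text{in }H_*(\cV_j\cup W_-,W_-)\cong H_*(\cV_j,\cV_j\cap W_-).
\]
By (B1), $F_\delta^*o=o_j$ near the set where $I_0\circ F_\delta\ge E-\kappa/2$. Taking the cap product with $o$ gives $F_{\delta*}(o_j\cap[C_j])=0$. Taking the boundary and using (B3), we find $F_{\delta*}[C_{j-1}]=0$ in $H_*(W_-,W_{(j-1)S-\kappa})$. By \eqref{between}, this contradicts the inductive hypothesis.

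\emph{Step 3.} Fix a small $\delta_0$ as in (B2). No nonzero element of $F_{\delta_0}(C_{j_0})$ is a critical point of $I_0$, since its Laplacian does not vanish on $\partial\Omega$. So the gradient flow pushes this compact set into $W_{j_0S-\eps}$ for some $\eps>0$. By (B2), the homotopy from $F_\delta$ to $F_{\delta_0}$ stays in $\{I_0\le j_0S\}$, and by (B1) it keeps $C_{j_0}'$ in $W_{j_0S-\eps}$. Hence $F_{\delta*}[C_{j_0}]=0$ for all small $\eps$ and $\delta$, which contradicts Step 2.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988).
\bibitem{BLR} A. Bahri, Y. Y. Li, O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity, Calc. Var. Partial Differential Equations 3 (1995).
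\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991).
\bibitem{BZ} P. Blagojevi\'c, G. M. Ziegler, Convex equipartitions via equivariant obstruction theory, Israel J. Math. 200 (2014).
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989).
\bibitem{Ch} K.-C. Chang, Infinite Dimensional Morse Theory and Multiple Solution Problems, Birkh\"auser, 1993.
\bibitem{CG} K.-C. Chang, N. Ghoussoub, The Conley index and the critical groups via an extension of Gromoll--Meyer theory, Topol. Methods Nonlinear Anal. 7 (1996).
\bibitem{CMP} H. Chen, M. Medina, A. Pistoia, Segregated solutions for a critical elliptic system with a small interspecies repulsive force, J. Funct. Anal. 284 (2023).
\bibitem{CF} M. Clapp, J. Faya, Multiple solutions to a weakly coupled purely critical elliptic system in bounded domains, arXiv:1805.10304.
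\bibitem{Co} J.-M. Coron, Topologie et cas limite des injections de Sobolev, C. R. Acad. Sci. Paris 299 (1984).
\bibitem{dFLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982).
\bibitem{dPMPP} M. del Pino, M. Musso, F. Pacard, A. Pistoia, Large energy entire solutions for the Yamabe equation, J. Differential Equations 251 (2011).
\bibitem{GGZ} Z. Gao, Q. Guo, C. Zhang, Separated solutions for a critical competitive system with sublinear coupling in domains with shrinking holes, arXiv:2611.25498.
\bibitem{Gr} M. Gromov, Isoperimetry of waists and concentration of maps, Geom. Funct. Anal. 13 (2003).
\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991).
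\bibitem{Il} Yu. S. Ilyashenko, Limit cycles of polynomial vector fields with nondegenerate singular points on the real plane, Funct. Anal. Appl. 18 (1984).
\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, I, J. Differential Equations 120 (1995); II, Comm. Pure Appl. Math. 49 (1996).
\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003).
\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, IHES notes, 1965.
\bibitem{PP} A. Parusi\'nski, L. P\u aunescu, Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity, Adv. Math. 309 (2017).
\bibitem{PS} A. Pistoia, N. Soave, On Coron's problem for weakly coupled elliptic systems, Proc. London Math. Soc. 116 (2018).
\bibitem{PST} A. Pistoia, N. Soave, H. Tavares, A fountain of positive bubbles on a Coron's problem for a competitive weakly coupled gradient system, J. Math. Pures Appl. 135 (2020); arXiv:1812.04280.
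\bibitem{Sc} R. Schoen, On the number of constant scalar curvature metrics in a conformal class, in Differential Geometry, Longman, 1991.
\bibitem{Sl} Z. S\l odkowski, Holomorphic motions and polynomial hulls, Proc. Amer. Math. Soc. 111 (1991).
\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, Math. Z. 187 (1984).
\bibitem{TVY} H. Tavares, G. Verzini, J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.
\bibitem{Th} R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, Comment. Math. Helv. 28 (1954).
\bibitem{VW} J. V\'etois, S. Wang, Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four, Adv. Nonlinear Anal. 8 (2019).
\bibitem{WY} J. Wei, S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $S^N$, J. Funct. Anal. 258 (2010).
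\end{thebibliography}

\end{document}
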